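\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\prob}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\bm\theta}
\newcommand{\ts}{\bm\theta_{L_2}}
\newcommand{\that}{\hat{\bm\theta}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary convergence theory for the scaled Gaussian stochastic process in prediction and calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Calibration with the scaled Gaussian stochastic process (S-GaSP) has two guarantees, due to Gu, Xie and Wang: the predictor attains the optimal nonparametric rate, and the calibration parameters converge to the $L_2$ minimizer. We give short proofs of both. The prediction bound follows, with slightly better constants, from the normal equation and a tail bound for squares of real random variables. The parameter bound is then deterministic, because the joint estimator of the parameters is exactly a projection of its own predictor onto the mathematical model. The only concentration result we quote is Hoeffding's lemma. No chaining, metric entropy, operator concentration or Donsker condition is needed. The same argument gives both rates for the discretized S-GaSP.
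\end{abstract}

\section{Introduction}

A mathematical model of a physical system usually contains parameters that must be inferred from field data, and it usually fails to match the system at any value of those parameters. Write $f^M(\bx,\bt)$ for the model at an input $\bx\in\calX$ and a parameter $\bt\in\bm\Theta\subset\mathbb R^q$, and write $y^R(\bx)$ for the reality. \citet{kennedy} describe a field observation by
\[
y^F(\bx)=f^M(\bx,\bt)+\delta(\bx)+\epsilon,
\]
with noise $\epsilon$ and a Gaussian stochastic process (GaSP) prior on the discrepancy $\delta$. The resulting estimate of $\bt$ has a limit that depends on the covariance kernel \citep{tuowu16,tww}.

A target that does not depend on the kernel is
\begin{equation}
\ts:=\argmin_{\bt\in\bm\Theta}L(\bt),\qquad
L(\bt):=\int_\calX r_{\bt}^2(\bx)\,d\bx,\qquad
r_{\bt}:=y^R-f^M(\cdot,\bt).
\label{eq:target}
\end{equation}
\citet{tuowu15} and \citet{wong} estimate it by two-step procedures. \citet{guwang} keep the joint estimation of $\bt$ and $\delta$, and change the prior to the S-GaSP, which favors discrepancies of small $L_2$ norm. \citet{gxw}, cited below as GXW with the numbering of the arXiv version, prove that this method predicts at the optimal rate (their Theorem 1) and estimates $\ts$ at the same rate (their Theorem 2). The first proof rests on a chaining argument for a Hilbert space valued empirical process. The second adds several applications of Donsker theory.

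In this work we prove both theorems from two observations. First, the randomness enters only through two weighted sums of squares of real sub-Gaussian variables. Convexity bounds both sums, whatever the dependence among their terms. Second, one can change $\bt$ and compensate in $\delta$ so that the fitted function stays the same. The data term then cancels exactly, and the theorem on the parameters needs no further probability.

Section~\ref{sec:sgasp} sets up the estimator and states these observations as lemmas. Section~\ref{sec:conv} states the two convergence theorems, and Section~\ref{sec:disc} extends them to the discretized S-GaSP. Section~\ref{sec:comp} compares the argument with earlier ones and credits its ingredients. Section~\ref{sec:concl} concludes. Complete proofs are in the supplementary materials at the end; Sections~\ref{S:lemmas}--\ref{S:theta} contain the whole proof of the two theorems.

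\section{The scaled Gaussian stochastic process}
\label{sec:sgasp}

We work in the setting of GXW. The inputs $\bx_1,\dots,\bx_n$ are independent and uniform on $\calX=[0,1]^p$. The errors $\epsilon_i$ are independent $\mathrm N(0,\sigma_0^2)$ variables, independent of the inputs, and $y^F(\bx_i)=y^R(\bx_i)+\epsilon_i$. Norms and inner products of functions without a subscript are those of $L_2(\calX)$. We put $\ip gh_n=n^{-1}\sum_i g(\bx_i)h(\bx_i)$ and $\|g\|_n^2=\ip gg_n$, and use the same notation for vectors such as $\epsilon=(\epsilon_i)$.

\subsection{Orthogonal series representation}

Let $K(\bx,\bx')=\sum_{k\ge1}\rho_k\phi_k(\bx)\phi_k(\bx')$ be the Mercer expansion of the kernel, where $\{\phi_k\}$ is an orthonormal basis of $L_2(\calX)$. Throughout we assume that, for some $m>p/2$ and positive constants $c_\rho,C_\rho,C_\phi$,
\begin{equation}
c_\rho k^{-2m/p}\le\rho_k\le C_\rho k^{-2m/p},\qquad \sup_{\bx\in\calX}|\phi_k(\bx)|\le C_\phi\qquad(k\ge1).
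\label{eq:eigen}
\end{equation}
The reproducing kernel Hilbert space $\calH$ of $K$ consists of the functions $g=\sum_kg_k\phi_k$ with $\|g\|_\calH^2=\sum_kg_k^2/\rho_k<\infty$. By \eqref{eq:eigen} it is the space that GXW denote by $\mathcal W_2^m(\calX)$. The Cauchy--Schwarz inequality gives
\[
\sup_{\bx}|g(\bx)|\le C_\phi\sum_k|g_k|\le\kappa\|g\|_\calH,\qquad \kappa:=C_\phi\Big(\sum_k\rho_k\Big)^{1/2}<\infty .
\]
These series therefore converge absolutely and uniformly, and may be multiplied and averaged term by term.

For $\lambda>0$ define
\[
w_k:=\frac1{1+\lambda/\rho_k},\qquad
\|g\|_\lambda^2:=\|g\|^2+\lambda\|g\|_\calH^2=\sum_k\frac{g_k^2}{w_k},\qquad
N:=C_\phi^2\sum_kw_k .
\]
Comparing the last sum with an integral shows that
\begin{equation}
N\le C_\phi^2\int_0^\infty\frac{dt}{1+\lambda t^{2m/p}/C_\rho}=C_K^2\,\lambda^{-p/(2m)},
\label{eq:N}
\end{equation}
where $C_K^2:=C_\phi^2C_\rho^{p/(2m)}\int_0^\infty(1+t^{2m/p})^{-1}dt$ is finite and depends only on the kernel. The next lemma contains all the probability needed for the two theorems.

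\begin{lemma}
\label{lem:event}
For any $n\ge1$, $\lambda>0$ and $\alpha>0$, there is an event $E$ with
\[
\prob(E^c)\le\sqrt3\exp(-\alpha/3)+\sqrt3\exp\{-n/(12N^2)\}
\]
on which every $g\in\calH$ satisfies
\[
|\ip\epsilon g_n|\le\sigma_0\sqrt{\alpha N/n}\,\|g\|_\lambda
\qquad\text{and}\qquad
\big|\,\|g\|_n^2-\|g\|^2\big|\le\tfrac12\|g\|_\lambda^2 .
\]
\end{lemma}

\subsection{Joint estimation as a projection}

The S-GaSP with scaling parameter $\lambda_z\ge0$ is the Gaussian process whose kernel has eigenfunctions $\phi_k$ and eigenvalues $\rho_k/(1+\lambda_z\rho_k)$. Its native norm is $\|g\|_{\calH_z}^2=\|g\|_\calH^2+\lambda_z\|g\|^2$. The estimator studied by GXW is
\begin{equation}
(\that,\hat\delta)\in\argmin_{\bt\in\bm\Theta,\ \delta\in\calH}\ \|y^F-f^M(\cdot,\bt)-\delta\|_n^2+\lambda\|\delta\|_{\calH_z}^2,
\label{eq:joint}
\end{equation}
and its predictor is $\hat y^R:=f^M(\cdot,\that)+\hat\delta$. As they do, we take the existence of a minimizer as given. Our results hold for any measurable choice of one.

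The link with the Gaussian process model is the representer theorem \citep{wahba}. For a kernel with Gram matrix $\mathbf R$ and a vector $\mathbf v\in\mathbb R^n$, the minimum over $\delta$ of $\|\mathbf v-\delta\|_n^2$ plus $\lambda$ times the squared native norm is $\lambda\mathbf v^T(\mathbf R+n\lambda\mathbf I_n)^{-1}\mathbf v$, and it is attained at the predictive mean. Thus $\that$ is the maximum likelihood estimator and $\hat\delta$ is the predictive mean of the discrepancy.

\begin{lemma}
\label{lem:proj}
Suppose $r_{\bt}\in\calH$ for all $\bt$, and let $e:=\hat y^R-y^R=\hat\delta-r_{\that}$. Then $\that$ minimizes
\[
\|\hat y^R-f^M(\cdot,\bt)\|_{\calH_z}=\|r_{\bt}+e\|_{\calH_z}\qquad\text{over }\bt\in\bm\Theta .
\]
\end{lemma}

When $\lambda_z$ is large, the norm of $\calH_z$ is close to a multiple of the $L_2$ norm on bounded subsets of $\calH$. Lemma~\ref{lem:proj} thus says that the joint estimator is nearly the $L_2$ calibration of its own predictor.

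\section{Convergence of the S-GaSP calibration}
\label{sec:conv}

We treat prediction first, and then deduce the convergence of the parameters.

\subsection{Convergence to the reality}
\label{sec:pred}

For $f_0\in\calH$ and data $y_i=f_0(\bx_i)+\epsilon_i$, the S-GaSP regression estimator is the minimizer of a strictly convex quadratic functional:
\begin{equation}
\hat f:=\argmin_{f\in\calH}\ \|y-f\|_n^2+\lambda\|f\|_\calH^2+\lambda\lambda_z\|f\|^2 .
\label{eq:krr}
\end{equation}

\begin{theorem}
\label{thm:pred}
On the event $E$ of Lemma~\ref{lem:event}, for all $f_0\in\calH$ and $\lambda_z\ge0$,
\begin{equation}
\|\hat f-f_0\|_\lambda\le2\Big[\lambda\lambda_z\|f_0\|+\sqrt\lambda\,\|f_0\|_\calH+\sigma_0\sqrt{\alpha N/n}\Big].
\label{eq:general}
\end{equation}
In particular, take $\lambda=n^{-2m/(2m+p)}$ and $\lambda_z=\lambda^{-1/2}$, and put $\beta=(2m-p)^2/\{2m(2m+p)\}$. There is an $n_0$, depending only on the kernel, such that for $n\ge n_0$ and $\alpha>2$, with probability at least $1-\exp\{-(\alpha-2)/3\}-\exp(-n^\beta)$, all $f_0\in\calH$ satisfy
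\begin{align*}
\|\hat f-f_0\|&\le2\big[\|f_0\|+\|f_0\|_\calH+C_K\sigma_0\sqrt\alpha\big]\,n^{-\frac m{2m+p}},\\
\|\hat f-f_0\|_\calH&\le2\big[\|f_0\|+\|f_0\|_\calH+C_K\sigma_0\sqrt\alpha\big].
\end{align*}
\end{theorem}

This implies Theorem 1 of GXW. Their bounds have an extra factor $\sqrt2$ on the norms of $f_0$, and their probability has $\exp(-n^{C_\beta\beta})$, with $C_\beta\in(0,1)$, in place of $\exp(-n^\beta)$.

Since $E$ does not depend on $f_0$, the theorem applies to the random function $f_0=r_{\that}$. This gives the prediction bound for calibration, which is Corollary 3 of GXW.

\begin{corollary}
\label{cor:pred}
Suppose $B:=\sup_{\bt}\|r_{\bt}\|_\calH<\infty$. The bounds of Theorem~\ref{thm:pred} hold for $e=\hat y^R-y^R$, with $\|f_0\|$ and $\|f_0\|_\calH$ replaced by $\sup_{\bt}\|r_{\bt}\|$ and $B$. If $\lambda\asymp n^{-2m/(2m+p)}$ and $\lambda_z=O(\lambda^{-1/2})$, then
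\[
\|e\|=O_p(n^{-\frac m{2m+p}})\qquad\text{and}\qquad\|e\|_\calH=O_p(1).
\]
\end{corollary}

\subsection{Convergence of the calibration parameters}
\label{sec:theta}

In addition to \eqref{eq:eigen}, we use the following conditions.
\begin{itemize}
\item[C1] $\ts$ is an interior point of $\bm\Theta$ and a well-separated minimizer of $L$. That is, for every $t>0$, $\inf\{L(\bt):|\bt-\ts|\ge t\}>L(\ts)$.
\item[C2] $L$ is twice differentiable at $\ts$, and its Hessian there is invertible.
\item[C3] The partial derivatives $\partial f^M(\bx,\bt)/\partial\theta_j$ exist, and $M:=\sup_{\bt,j}\|\partial f^M(\cdot,\bt)/\partial\theta_j\|_\calH<\infty$.
\item[C4] $B=\sup_{\bt}\|r_{\bt}\|_\calH<\infty$.
\end{itemize}
These correspond to A1, A2, A3 and A5 of GXW, and \eqref{eq:eigen} is their A6. Their Donsker condition A4 is not used.

\begin{theorem}
\label{thm:theta}
Assume C1--C4, $\lambda\asymp n^{-2m/(2m+p)}$ and $\lambda_z\asymp\lambda^{-1/2}$. Then the estimator \eqref{eq:joint} satisfies
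\[
\that=\ts+O_p(n^{-\frac m{2m+p}}).
\]
\end{theorem}

This is Theorem 2 of GXW, with two conventions of their proof made explicit. First, they write the tuning parameters with the symbol $O(\cdot)$, but their proof uses the exact orders. Second, their A1 mentions only uniqueness of $\ts$, but their proof applies Theorem 5.7 of \citet{vdv}, which requires separation. Uniqueness implies separation when $\bm\Theta$ is compact and $L$ is continuous. The next two examples, which play no part in the proofs, show that the statement is false without these conventions.

\begin{example}[An upper bound on $\lambda_z$ is not enough]
\normalfont
Choose $k$ with $\rho_k<\rho_1$. Let $y^R=\phi_1$, $f^M(\cdot,\theta)=\theta(\phi_1+\phi_k)$ and $\Theta=[0,1]$, so that $\theta_{L_2}=1/2$. Take $\lambda=n^{-2m/(2m+p)}$ and $\lambda_z=1$. By Lemma~\ref{lem:proj}, $\hat\theta$ minimizes
\[
(1+\rho_1^{-1})(1-\theta+e_1)^2+(1+\rho_k^{-1})(\theta-e_k)^2 .
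\]
The coefficients $e_1,e_k$ of $e$ tend to zero in probability by Corollary~\ref{cor:pred}. Hence $\hat\theta$ tends to $(1+\rho_1^{-1})/(2+\rho_1^{-1}+\rho_k^{-1})<1/2$.
\end{example}

\begin{example}[Uniqueness is not enough]
\normalfont
Let $\sigma_0>0$, $y^R=0$, $\Theta=\mathbb R$ and $f^M(\cdot,\theta)=\theta\phi_1/(1+\theta^2)$. The unique minimizer of $L$ is $0$, and A1--A6 of GXW hold. Let $\mathbf v=(\phi_1(\bx_i))_i$, and let $\mathbf R_z$ be the Gram matrix of the S-GaSP. If $\mathbf v=0$, every $\theta$ is optimal in \eqref{eq:joint}. Otherwise $\theta=0$ is optimal only if $\mathbf v^T(\mathbf R_z+n\lambda\mathbf I_n)^{-1}\epsilon=0$, which has probability zero. The model is unchanged by $\theta\mapsto1/\theta$, so almost surely \eqref{eq:joint} has a solution with $|\hat\theta|\ge1$.
\end{example}

\section{The discretized process}
\label{sec:disc}

For computation, GXW replace the integral of $\delta^2$ by its average over the inputs. For $\lambda_z>0$, the resulting process has kernel
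\[
K_{z_d}(\bx,\bx')=K(\bx,\bx')-\mathbf k(\bx)^T(\mathbf R+n\lambda_z^{-1}\mathbf I_n)^{-1}\mathbf k(\bx'),
\]
where $\mathbf k(\bx)=(K(\bx,\bx_i))_i$ and $\mathbf R=(K(\bx_i,\bx_j))_{i,j}$. They observe its convergence numerically and list the theory as future work. Our argument covers it with little change.

\begin{theorem}
\label{thm:disc}
The squared native norm of $K_{z_d}$ is $\|\delta\|_\calH^2+\lambda_z\|\delta\|_n^2$. Use it in place of $\|\delta\|_{\calH_z}^2$ in \eqref{eq:joint}. Then, under the assumptions of Theorem~\ref{thm:theta},
\[
\|\hat y^R-y^R\|=O_p(n^{-\frac m{2m+p}})\qquad\text{and}\qquad\that=\ts+O_p(n^{-\frac m{2m+p}}).
\]
\end{theorem}

\section{Comparison with other proofs}
\label{sec:comp}

The only earlier proof of the two theorems that we know is that of GXW. For prediction they extend the method of \citet{yang}, using a martingale inequality in Hilbert space, the entropy of Sobolev balls, chaining in an Orlicz norm and the Hanson--Wright inequality. Lemma~\ref{lem:event} replaces all four. The norm $\|\cdot\|_\lambda$ and the estimate \eqref{eq:N} are standard, and versions of both appear in their proof.

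The literature on kernel ridge regression suggests a shorter route than theirs. \citet{smale}, \citet{caponnetto} and \citet{hkz14} control a noise term and a covariance term, and then argue deterministically. We follow that outline, and the double sum in the proof of Lemma~\ref{lem:event} is the squared Hilbert--Schmidt norm of the usual regularized covariance error. Those papers import exponential inequalities for random vectors or operators. Under \eqref{eq:eigen}, a three-line scalar calculation suffices for both terms. Its ingredients are classical: Gaussian linearization of a square, used for example by \citet{hkz12}, and the convexity argument behind the triangle inequality for Orlicz norms. The price is that we need bounded eigenfunctions and $N^2\ll n$, both of which hold here.

\citet{mourtada} also avoid operator concentration, by an exchangeability argument. Their bound is in expectation and does not give the exponential tails of Theorem~\ref{thm:pred}. \citet{dai} obtain tail bounds for ordinary kernel ridge regression under \eqref{eq:eigen}, using maximal inequalities for empirical processes.

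The usual bias bound $\sqrt\lambda\,\|f_0\|_{\calH_z}$ is only of order $\lambda^{1/4}$ when $\lambda_z=\lambda^{-1/2}$. We avoid this loss by applying the Cauchy--Schwarz inequality to the two penalties separately. The resulting estimate is close to the ``improved basic inequality'' of \citet{tww}, who combine it with empirical process bounds and a sampling inequality.

For the parameters, GXW adapt the method of \citet{tuowu15}. They prove uniform convergence of the profiled loss and then expand the score equations, with Donsker arguments at both stages. Lemma~\ref{lem:proj} removes both stages. It is a finite-sample counterpart of the results of \citet{tuowu16} and \citet{tww}, which identify the limit of GaSP calibration as a projection in the native norm. We have not seen it used for the S-GaSP. What remains is the familiar fact that a minimizer with quadratic growth is stable under Lipschitz perturbations \citep{bonnans}, which we prove in the form needed.

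\section{Concluding remarks}
\label{sec:concl}

Both convergence theorems for the S-GaSP follow from optimality in two directions. Varying $\delta$ with $\bt$ fixed bounds the prediction error. Varying $\bt$ with the predictor fixed bounds the parameter error. The proofs also show the role of $\lambda_z$: it contributes $\lambda\lambda_z$ to the first bound and $1/\lambda_z$ to the second, and these balance at $\lambda_z=\lambda^{-1/2}$. We have kept the kernel and the tuning parameters deterministic. Estimated kernel parameters and posterior contraction are not treated here.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theHequation}{S\arabic{equation}}

\begin{center}
{\Large Supplementary materials}
\end{center}

Call a real random variable $Z$ \emph{$v$-sub-Gaussian} if $\E\exp(tZ)\le\exp(vt^2/2)$ for all real $t$. We use the lemma of \citet{hoeffding}: if $|X|\le b$, then $X-\E X$ is $b^2$-sub-Gaussian. Consequently, the centered average of $n$ independent copies of $X$ is $(b^2/n)$-sub-Gaussian.

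\section{Proofs for Section~\ref{sec:sgasp}}
\label{S:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:event}]
Let $Z_k$ be countably many $v$-sub-Gaussian variables, with arbitrary dependence, and let $a_k>0$ have finite sum $S$. We claim that
\begin{equation}
\prob\Big(\sum_ka_kZ_k^2>\alpha vS\Big)\le\sqrt3\exp(-\alpha/3)\qquad(\alpha>0).
\label{eq:scalar}
\end{equation}
By scaling, assume $v=S=1$. Let $G$ be a standard normal variable independent of the $Z_k$. Integrating first in $G$, or first in $Z_k$, gives
\[
\E\exp(Z_k^2/3)=\E\exp\big(\sqrt{2/3}\,GZ_k\big)\le\E\exp(G^2/3)=\sqrt3 .
\]
By convexity, $\E\exp(\sum_ka_kZ_k^2/3)\le\sum_ka_k\E\exp(Z_k^2/3)\le\sqrt3$. Markov's inequality now gives \eqref{eq:scalar}.

Put
\[
\xi_k:=\ip\epsilon{\phi_k}_n,\qquad \Delta_{jk}:=\ip{\phi_j}{\phi_k}_n-\ip{\phi_j}{\phi_k}.
\]
Given the inputs, $\xi_k$ is centered normal with variance at most $\sigma_0^2C_\phi^2/n$, so it is $(\sigma_0^2C_\phi^2/n)$-sub-Gaussian. By Hoeffding's lemma, $\Delta_{jk}$ is $(C_\phi^4/n)$-sub-Gaussian. Let $E$ be the event that
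\[
\sum_kw_k\xi_k^2\le\frac{\alpha\sigma_0^2N}n\qquad\text{and}\qquad\sum_{j,k}w_jw_k\Delta_{jk}^2\le\frac14 .
\]
Apply \eqref{eq:scalar} to each sum, the second time with $n/(4N^2)$ in place of $\alpha$. This gives the bound on $\prob(E^c)$. Finally, for every $g\in\calH$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\ip\epsilon g_n|&=\Big|\sum_kg_k\xi_k\Big|\le\|g\|_\lambda\Big(\sum_kw_k\xi_k^2\Big)^{1/2},\\
\big|\,\|g\|_n^2-\|g\|^2\big|&=\Big|\sum_{j,k}g_jg_k\Delta_{jk}\Big|\le\|g\|_\lambda^2\Big(\sum_{j,k}w_jw_k\Delta_{jk}^2\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
For every $\bt$, the pair $(\bt,r_{\bt}+e)$ is admissible in \eqref{eq:joint} and has the fitted function $y^R+e$. All these pairs have the same data term, and $(\that,\hat\delta)$ is one of them. It therefore has the smallest penalty among them.
\end{proof}

\section{Proofs for Section~\ref{sec:pred}}

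\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Let $e=\hat f-f_0$. At $\hat f$, the derivative of the objective in \eqref{eq:krr} in the direction $e$ is zero. That is,
\begin{equation}
\|e\|_n^2+\lambda\|e\|_\calH^2+\lambda\lambda_z\|e\|^2=\ip\epsilon e_n-\lambda\ip{f_0}e_\calH-\lambda\lambda_z\ip{f_0}e .
\label{eq:normal}
\end{equation}
On $E$, the left side is at least $\|e\|^2-\frac12\|e\|_\lambda^2+\lambda\|e\|_\calH^2=\frac12\|e\|_\lambda^2$. Since $\|e\|$ and $\sqrt\lambda\,\|e\|_\calH$ are both at most $\|e\|_\lambda$, the right side is at most
\[
\Big[\sigma_0\sqrt{\alpha N/n}+\sqrt\lambda\,\|f_0\|_\calH+\lambda\lambda_z\|f_0\|\Big]\|e\|_\lambda .
\]
This proves \eqref{eq:general}.

Now let $\lambda=n^{-2m/(2m+p)}$ and $\lambda_z=\lambda^{-1/2}$. Then $\lambda\lambda_z=\sqrt\lambda$, and $N/n\le C_K^2\lambda$ by \eqref{eq:N}. So \eqref{eq:general} gives
\[
\|e\|_\lambda\le2\big[\|f_0\|+\|f_0\|_\calH+C_K\sigma_0\sqrt\alpha\big]\sqrt\lambda,
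\]
which contains both stated bounds. As for the probability, $\sqrt3<\exp(2/3)$ gives $\sqrt3\exp(-\alpha/3)\le\exp\{-(\alpha-2)/3\}$. Moreover, \eqref{eq:N} gives $n/N^2\ge C_K^{-4}n^\gamma$, where
\[
\gamma=\frac{2m-p}{2m+p}>\frac{2m-p}{2m}\,\gamma=\beta .
\]
Hence $\sqrt3\exp\{-n/(12N^2)\}\le\exp(-n^\beta)$ for all $n$ beyond a threshold that depends only on the kernel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pred}]
With $\bt$ fixed at $\that$, the function $\hat\delta$ solves \eqref{eq:krr} for $f_0=r_{\that}$, and $e=\hat\delta-r_{\that}$. Theorem~\ref{thm:pred} holds for all $f_0$ on one event, so it applies. For the last assertion, $\sup_{\bt}\|r_{\bt}\|\le\kappa B$ and $\lambda\lambda_z=O(\sqrt\lambda)$, while \eqref{eq:N} gives $N/n=O(\lambda)$ and $n/N^2\to\infty$. Thus \eqref{eq:general} gives $\|e\|_\lambda=O_p(\sqrt\lambda)$.
\end{proof}

\section{Proof for Section~\ref{sec:theta}}
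\label{S:theta}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Put $d=r_{\ts}-r_{\that}$ and $u=r_{\ts}+r_{\that}$. Lemma~\ref{lem:proj} gives $\|r_{\ts}+e\|_{\calH_z}^2-\|r_{\that}+e\|_{\calH_z}^2\ge0$. After division by $\lambda_z$, this reads
\begin{equation}
0\le\ip d{u+2e}+\lambda_z^{-1}\ip d{u+2e}_\calH .
\label{eq:swap}
\end{equation}
We have $\ip du=L(\ts)-L(\that)$, $\|d\|\le\kappa\|d\|_\calH$ and $\|u\|_\calH\le2B$. Therefore
\begin{equation}
L(\that)-L(\ts)\le\eta\,\|d\|_\calH,\qquad \eta:=2\kappa\|e\|+2\lambda_z^{-1}(B+\|e\|_\calH).
\label{eq:key}
\end{equation}
By Corollary~\ref{cor:pred} and $\lambda_z^{-1}\asymp\sqrt\lambda$, we have $\eta=O_p(n^{-m/(2m+p)})$.

At an interior minimum, an invertible Hessian is positive definite. So C1 and C2 give $c>0$ and a cube $Q\subset\bm\Theta$ centered at $\ts$ such that
\[
L(\bt)-L(\ts)\ge c\,|\bt-\ts|^2\qquad(\bt\in Q).
\]
By C1 there is also $c'>0$ with $L(\bt)-L(\ts)\ge c'$ outside $Q$. Next, C3 gives
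\[
\|r_{\bt}-r_{\ts}\|_\calH\le M\sqrt q\,|\bt-\ts|\qquad(\bt\in Q).
\]
To see this, let $h$ be a finite linear combination of functions $K(\cdot,\bx)$. By the reproducing property, $\bt\mapsto\ip{r_{\bt}}h_\calH$ has partial derivatives $-\ip{\partial f^M/\partial\theta_j}h_\calH$, which are bounded by $M\|h\|_\calH$. Apply the mean value theorem one coordinate at a time, and use the density of such $h$ in $\calH$.

With probability tending to one, $2B\eta<c'$. In that case \eqref{eq:key} and $\|d\|_\calH\le2B$ force $\that\in Q$. A second use of \eqref{eq:key} then gives $c\,|\that-\ts|^2\le\eta M\sqrt q\,|\that-\ts|$. Hence $|\that-\ts|\le(M\sqrt q/c)\,\eta$.
\end{proof}

\section{Proof for Section~\ref{sec:disc}}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix $\bx$ and let $\mathbf a=(\mathbf R+n\lambda_z^{-1}\mathbf I_n)^{-1}\mathbf k(\bx)$. The function $h=K_{z_d}(\cdot,\bx)=K(\cdot,\bx)-\sum_ia_iK(\cdot,\bx_i)$ takes the values $\mathbf k(\bx)-\mathbf R\mathbf a=n\lambda_z^{-1}\mathbf a$ at the inputs. Hence $\ip gh_\calH+\lambda_z\ip gh_n=g(\bx)$ for all $g\in\calH$, which identifies the native norm.

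With the new penalty, \eqref{eq:normal} holds for $f_0=r_{\that}$ with the empirical inner product in its two $\lambda\lambda_z$ terms. The term on the left is still nonnegative. On $E$ we have $\|e\|_n^2\le\frac32\|e\|_\lambda^2$, so the term on the right is at most $2\kappa B\lambda\lambda_z\|e\|_\lambda$ in absolute value. Thus \eqref{eq:general} holds with $2\kappa B$ in place of $\|f_0\|$. As before, $\|e\|=O_p(n^{-m/(2m+p)})$ and $\|e\|_\calH=O_p(1)$.

The proof of Lemma~\ref{lem:proj} applies to any penalty. So \eqref{eq:swap} holds with $\ip d{u+2e}_n$ as its first term. For $g,h\in\calH$, the Cauchy--Schwarz inequality gives
\[
|\ip gh_n-\ip gh|\le V\|g\|_\calH\|h\|_\calH,\qquad V^2:=\sum_{j,k}\rho_j\rho_k\Delta_{jk}^2 .
\]
Since $\E\Delta_{jk}^2\le C_\phi^4/n$, we have $\E V^2\le\kappa^4/n$. Therefore \eqref{eq:key} holds with $\eta$ increased by $2V(B+\|e\|_\calH)=O_p(n^{-1/2})$. The new $\eta$ is still $O_p(n^{-m/(2m+p)})$, and the rest of the proof of Theorem~\ref{thm:theta} is unchanged.
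\end{proof}

\end{document}
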